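\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Sym}{Sym}

\title{Uniquely determined uniform probability\\ on all subsets of an infinite set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rosenblatt and Talagrand asked in 1981 whether an amenable group can act on an infinite set with exactly one invariant finitely additive probability measure. Locally finite examples on $\mathbb{N}$ are known under hypotheses such as the continuum hypothesis or Martin's axiom, but there are none in the Cohen model. We construct a locally finite example on any uncountable strong limit cardinal $\kappa$ of countable cofinality with $2^\kappa=\kappa^+$. Consequently the answer is positive if there is a strongly compact cardinal, it is positive if there is no inner model with a measurable cardinal, and it is positive in every set-generic extension of a model of the generalized continuum hypothesis. In particular, a negative answer has large cardinal strength. Without any assumption on $2^\kappa$, the construction determines the probabilities of any $\kappa^+$ prescribed sets.
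\end{abstract}

\section{Introduction and main results}
\label{sec:intro}

On a finite set, symmetry determines probability: only one probability measure is invariant under a transitive group of permutations. On an infinite set the situation is different. A fair lottery on $\mathbb{N}=\{1,2,\ldots\}$ can only be finitely additive, and there are many finitely additive measures with a claim to being uniform. Schirokauer and Kadane \cite{SK} compare several such classes, the smallest of which consists of the extensions of natural density.

Kerkvliet and Meester \cite{KM} propose to judge a notion of uniformity by the collection of sets whose probability it determines. Their notion, weak thinnability, determines the probability of precisely those sets whose logarithmic density exists in a uniform sense. They leave room for other notions that determine more. The most one could hope for is a notion that, as in the finite case, determines the probability of \emph{every} set.

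For uniformity expressed by a group of symmetries, this is an old problem. Some restriction on the group is needed, since any free ultrafilter is the only invariant measure of its own stabilizer. The natural restriction is amenability, under which an invariant measure exists for a reason that does not refer to that measure. Chou \cite{Chou} showed that an infinite amenable group $G$ acting on itself has $2^{2^{|G|}}$ invariant measures. Rosenblatt and Talagrand \cite{RT} asked whether any action of an amenable group on an infinite set can have just one.

Krasa \cite{Krasa} proved that the group in such an action cannot be solvable. Yang \cite{Yang} constructed a locally finite example on $\mathbb{N}$ from the continuum hypothesis. (A group is locally finite if its finitely generated subgroups are finite. Such groups are amenable.) Foreman \cite{Foreman} obtained examples from weaker assumptions on the continuum, including Martin's axiom. He also proved that in the Cohen model no locally finite group of permutations of $\mathbb{N}$ has a unique invariant measure. Kalajdzievski and Stepr\=ans \cite{KS} extended this negative result to further classes of groups; see also the account in \cite{Cornulier}. Thus the positive answers that we know of all rest on hypotheses that are destroyed by adding $\aleph_2$ Cohen reals.

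\medskip\noindent
\textbf{Main goal:} find an amenable group of symmetries of an infinite set that determines the probability of every subset, without making any assumption on the continuum.

\medskip
We achieve this under a hypothesis whose failure requires large cardinals.

\begin{definition}
A \emph{mean} on a set $X$ is a finitely additive probability measure on the power set $\mathcal{P}(X)$. Let $G$ be a locally finite group of permutations of $X$. A set $A\subseteq X$ is \emph{determined} by $G$ if all $G$-invariant means agree on $A$. It has \emph{$G$-density} $d$ if for every $\epsilon>0$ there is a finite subgroup $H$ of $G$ such that
\begin{equation}
\label{eq:density}
\sup_{x\in X}\left|\frac{|A\cap Hx|}{|Hx|}-d\right|\le\epsilon .
\end{equation}
\end{definition}

\begin{remark}
\label{rem:density}
If (\ref{eq:density}) holds for $H$, then it holds for all larger finite subgroups. So $G$-density, like natural density, is a limit of proportions in finite sets. Every $G$-invariant mean $\nu$ satisfies
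\[
\nu(A)=\int\frac{1}{|H|}\sum_{h\in H}1_A(hx)\,\nu(\mathrm{d}x)=\int\frac{|A\cap Hx|}{|Hx|}\,\nu(\mathrm{d}x).
\]
Hence a set with $G$-density $d$ is determined and has probability $d$. In the language of \cite{KM}, the determined sets with their probabilities form the largest probability pair that is canonical with respect to the restrictions of $G$-invariant means.
\end{remark}

A cardinal $\kappa$ is a \emph{strong limit} if $2^\lambda<\kappa$ for all $\lambda<\kappa$. There are arbitrarily large strong limit cardinals of countable cofinality. The first uncountable one is
\[
\beth_\omega=\sup\{\aleph_0,2^{\aleph_0},2^{2^{\aleph_0}},\ldots\}.
\]

The paper is organized in the following way. Section \ref{sec:codes} presents a combinatorial tool for placing points in prescribed large sets in a decodable manner. In Section \ref{sec:pair} we use it to build a group and a mean with the following properties.

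\begin{theorem}[Main theorem]
\label{thm:main}
Let $\kappa$ be an uncountable strong limit cardinal of countable cofinality and let $X$ be a set of cardinality $\kappa$. There is a $\{0,1\}$-valued mean $\mu$ on $X$ for which the following holds.
\begin{itemize}
\item[1] For every $\mathcal{A}\subseteq\mathcal{P}(X)$ with $|\mathcal{A}|\le\kappa^+$ there is a transitive, locally finite group $G$ of $\mu$-preserving permutations of $X$ such that every $A\in\mathcal{A}$ has $G$-density $\mu(A)$.
\item[2] If $2^\kappa=\kappa^+$, then there is a transitive, locally finite group $G$ of permutations of $X$ such that every subset of $X$ has a $G$-density and $\mu$ is the only $G$-invariant mean.
\end{itemize}
\end{theorem}

The assumption in part 2 is a single instance of the singular cardinal hypothesis. In Section \ref{sec:consequences} we draw the consequences for the question of Rosenblatt and Talagrand. Section \ref{sec:proofs} contains the proofs, and Section \ref{sec:discussion} describes what remains open.

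We work in ZFC. Ordinals are identified with the sets of their predecessors, and $\lambda^+$ is the least cardinal above $\lambda$. We repeatedly use that, for infinite $\lambda$, a subset of $\lambda^+$ is bounded if and only if it has at most $\lambda$ elements.

\section{Codes}
\label{sec:codes}

To force a set $A$ to have large probability, we add to the group an involution that moves $X\setminus A$ into $A$. The approach of adding such generators by transfinite recursion goes back to Yang \cite{Yang} and Foreman \cite{Foreman}. On $\mathbb{N}$ it suffices to control how finitely many generators interact outside a finite set. On an uncountable set, the part that is left uncontrolled is infinite, and it may contain infinite orbits. We therefore need a supply of injections that is large enough to reach into every set of probability one, and in which any two injections automatically interact in a simple way.

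Fix an infinite cardinal $\lambda$ and a nonempty set $Y$. Let $Z$ be the set of finite partial functions from $\lambda^+$ to $Y$, and for $\delta<\lambda^+$ put
\[
Z^{<\delta}:=\{z\in Z:\dom z\subseteq\delta\}.
\]

\begin{definition}
A \emph{code} is a pair $c=(\eta,g)$, where $\eta<\lambda^+$ and $g$ is a partial function from $\lambda^+$ to $Y$ with bounded domain. Its \emph{height} $h(c)<\lambda^+$ is the least ordinal above $\eta$ and above all elements of $\dom g$. For $y\in Y$ set
\begin{equation}
E(c,y):=\{z\in Z:\ \eta\in\dom z,\ \ z(\eta)=y,\ \ z|_{(\eta,\lambda^+)}\subseteq g\}.
\end{equation}
\end{definition}

We think of $E(c,y)$ as the set of all ways of writing the message $y$ in the code $c$. Two properties are immediate. First,
\begin{equation}
\label{eq:height}
E(c,y)\subseteq Z^{<h(c)}\setminus Z^{<\eta}.
\end{equation}
Second, if $c=(\eta,g)$ and $c'=(\eta',g')$ are codes and $E(c,y)\cap E(c',y')\ne\emptyset$, then
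\begin{equation}
\label{eq:aligned}
y'=y\quad\text{if }\eta=\eta',\qquad\qquad y'=g(\eta')\quad\text{if }\eta<\eta'.
\end{equation}
The next result says that there are enough codes.

\begin{proposition}
\label{prop:codes}
There is an ultrafilter $\mathcal{V}$ on $Z$ with the following properties.
\begin{itemize}
\item[1] $Z^{<\delta}\notin\mathcal{V}$ for every $\delta<\lambda^+$. In particular, $\mathcal{V}$ contains no set of cardinality at most $\lambda$.
\item[2] For every $\mathcal{C}\subseteq\mathcal{V}$ with $|\mathcal{C}|\le\lambda$ and every $\delta<\lambda^+$ there is a code $c=(\eta,g)$ with $\eta\ge\delta$ such that $P\cap E(c,y)\neq\emptyset$ for all $P\in\mathcal{C}$ and all $y\in Y$.
\end{itemize}
\end{proposition}

This is similar in spirit to the almost disjoint refinement of ultrafilters on $\mathbb{N}$ by Balcar and Vojt\'a\v{s} \cite{BV}. It is important for us that $Y$ may be much larger than $\lambda$.

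\section{The pair $(G,\mu)$}
\label{sec:pair}

Let $\kappa$ be as in Theorem \ref{thm:main} and fix infinite cardinals $\kappa_1<\kappa_2<\cdots$ with supremum $\kappa$. It suffices to prove the theorem for one set $X$ of cardinality $\kappa$.

\subsection{The space and the mean}

For $n\in\mathbb{N}$ let $Y_n$ be a set of cardinality $2^{\kappa_n}$. Let $Z_n$ and $\mathcal{V}_n$ be given by Section \ref{sec:codes} with $\lambda=\kappa_n$ and $Y=Y_n$. Partition $\mathbb{N}$ into consecutive intervals $J_1,J_2,\ldots$ with $|J_n|=n$, and set
\begin{equation}
B_n:=J_n\times Z_n,\qquad X:=\bigcup_{n=1}^\infty B_n .
\end{equation}
We call $B_n$ the $n$th \emph{block} and $\ell$ the \emph{level} of the point $(\ell,z)$. Since $|B_n|=2^{\kappa_n}<\kappa$, we have $|X|=\kappa$.

A set $A\subseteq X$ is \emph{large at} $\ell\in J_n$ if $\{z:(\ell,z)\in A\}\in\mathcal{V}_n$. Write $W(A)$ for the set of levels at which $A$ is large. The map $W:\mathcal{P}(X)\to\mathcal{P}(\mathbb{N})$ preserves complements and finite intersections.

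The sets $D\subseteq\mathbb{N}$ for which $|D\cap J_n|$ is bounded form a proper ideal. So there is an ultrafilter $\mathcal{D}$ on $\mathbb{N}$ such that
\begin{equation}
\label{eq:room}
\sup_n|D\cap J_n|=\infty\qquad\text{for every }D\in\mathcal{D}.
\end{equation}
Define $\mu(A):=1$ if $W(A)\in\mathcal{D}$ and $\mu(A):=0$ otherwise. Then $\mu$ is a mean on $X$ that vanishes on finite sets.

We now give the elements of $Y_n$ a meaning. Consider the quadruples $(x,a,q,r)$ in which $x$ is a point of $B_1\cup\cdots\cup B_n$, both $a$ and $q$ are subsets of $B_1\cup\cdots\cup B_n$ of cardinality at most $\kappa_n$, and $r\in\mathcal{D}$. There are $2^{\kappa_n}$ of these. We identify them with the elements of $Y_n$ through a fixed bijection and call them \emph{messages}.

For a point $x=(\ell,z)\in B_n$, the function $z$ takes finitely many messages as values. Let $Q(x)$ be the union of their third entries, and let $R(x)$ be the intersection of their fourth entries (with $R(x)=\mathbb{N}$ if $z$ is empty). Then $|Q(x)|\le\kappa_n$ and $R(x)\in\mathcal{D}$.

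Finally, we need a standard decomposition of the ordinals $\beta<\kappa^+$. There are sets $S_1(\beta)\subseteq S_2(\beta)\subseteq\cdots$ with
\begin{equation}
\label{eq:S}
\bigcup_n S_n(\beta)=\beta,\qquad |S_n(\beta)|\le\kappa_n,\qquad \alpha\in S_n(\beta)\ \Rightarrow\ S_n(\alpha)\subseteq S_n(\beta).
\end{equation}
To obtain them, write $\beta$ as an increasing union of sets $I_n$ with $|I_n|\le\kappa_n$, and recursively put $S_n(\beta):=I_n\cup\bigcup_{\alpha\in I_n}S_n(\alpha)$. We abbreviate $S_n[\beta]:=S_n(\beta)\cup\{\beta\}$.

\subsection{The generators}

Let $\mathcal{A}\subseteq\mathcal{P}(X)$ be nonempty with $|\mathcal{A}|\le\kappa^+$. After taking complements where necessary, we may assume that $\mu(A)=1$ for all $A\in\mathcal{A}$. By recursion on $\beta<\kappa^+$ we define sets $A_\beta$ with $\mu(A_\beta)=1$ and injections
\[
t_\beta:X\setminus A_\beta\to A_\beta
\]
with $\mu(\ran t_\beta)=0$. The sets $A_\beta$ with $\beta$ not a successor enumerate $\mathcal{A}$, with repetitions allowed, and
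\begin{equation}
\label{eq:successor}
A_{\beta+1}:=A_\beta\setminus\ran t_\beta .
\end{equation}

Here is the idea. If finitely many of the maps are applied one after another, we want the process to reach the intersection of the corresponding sets in a bounded number of moves. For this, $t_\beta$ should land in $A_\alpha$ whenever a map $t_\alpha$ with $\alpha<\beta$ has recently been applied. A point cannot record $\alpha$, because there are more indices than points. Instead, $t_\beta$ writes down a small set of test points, and $t_\alpha$ reports which of them lie in $A_\alpha$. For $\alpha\in S_n(\beta)$ the report identifies $A_\alpha\cap B_n$, and this is enough as long as the process stays in $B_n$. The fourth entry of the messages is used to find a block in which it does stay.

Along with $t_\alpha$ we define a code $c_\alpha(\ell)$ for every level $\ell$ and a message $y_\alpha(x)$ for every $x\notin A_\alpha$, subject to the following condition.
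\begin{description}
\item[(H)] The first entry of $y_\alpha(x)$ is $x$. If $t_\alpha(x)=(\ell,z)$, then $\ell$ is greater than the level of $x$, and $z\in E(c_\alpha(\ell),y_\alpha(x))$.
\end{description}
Condition (H) implies that $t_\alpha$ is injective. By (\ref{eq:height}) and Proposition \ref{prop:codes}, it also implies that $\ran t_\alpha$ is large at no level, so that $\mu(\ran t_\alpha)=0$.

A \emph{collision} of $\alpha$ and $\gamma$ is a point $t_\alpha(u)=t_\gamma(v)$ with $y_\alpha(u)\ne y_\gamma(v)$. A further consequence of (H) is that
\begin{equation}
\label{eq:collision}
\text{each level contains at most one collision of $\alpha$ and $\gamma$.}
\end{equation}
Indeed, let $c_\alpha(\ell)=(\eta,g)$ and $c_\gamma(\ell)=(\eta',g')$, say with $\eta\le\eta'$. By (\ref{eq:aligned}), a collision at level $\ell$ requires $\eta<\eta'$ and $y_\gamma(v)=g(\eta')$, which determines $v$.

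Suppose now that $A_\beta$ and all data with index below $\beta$ are given. We define $t_\beta$ in three steps.

\medskip\noindent
\textbf{Step 1} We prepare each block $B_n$.

Choose a set $s_n(\beta)\subseteq B_n$ of cardinality at most $\kappa_n$ such that for all $\alpha,\gamma\in S_n[\beta]$
\begin{equation}
\label{eq:separate}
A_\alpha\cap s_n(\beta)=A_\gamma\cap s_n(\beta)\quad\Rightarrow\quad A_\alpha\cap B_n=A_\gamma\cap B_n .
\end{equation}
One point for each pair $\alpha,\gamma$ suffices. (Separating sets by their traces on a small set is a classical device, used for instance in \cite{EK}.)

Let $C_n(\beta)$ be the smallest subset of $B_n$ that contains all collisions in $B_n$ of two members of $S_n(\beta)$ and satisfies
\begin{equation}
\label{eq:closed}
u\in B_n\setminus A_\alpha,\quad\alpha\in S_n(\beta),\quad t_\alpha(u)\in C_n(\beta)\quad\Rightarrow\quad u\in C_n(\beta).
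\end{equation}
By (\ref{eq:collision}) and the injectivity of the $t_\alpha$, we have $|C_n(\beta)|\le\kappa_n$. So $C_n(\beta)$ is large at no level.

Let $\mathcal{T}_n(\beta)$ consist of the sets $B_n\cap A_\beta\cap A_{\alpha_1}\cap\cdots\cap A_{\alpha_k}$ with $k\ge0$ and $\alpha_1,\ldots,\alpha_k\in S_n(\beta)$. There are at most $\kappa_n$ of these. For each $\ell\in J_n$, Proposition \ref{prop:codes} gives a code $c_\beta(\ell)=(\eta,g)$ such that $\eta\ge h(c_\alpha(\ell))$ for all $\alpha\in S_n(\beta)$, and
\begin{equation}
\label{eq:available}
(T\setminus C_n(\beta))\cap\big(\{\ell\}\times E(c_\beta(\ell),y)\big)\neq\emptyset
\end{equation}
for every $y\in Y_n$ and every $T\in\mathcal{T}_n(\beta)$ that is large at $\ell$.

\medskip
Steps 2 and 3 are carried out together, by recursion on the level of the point $x$. Let $x\in B_n$.

\medskip\noindent
\textbf{Step 2} We assign to $x$ a target $T_\beta(x)\in\mathcal{T}_n(\beta)$.

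Call a pair $(u,\alpha)$ a \emph{$\beta$-source} of $x$ if
\begin{equation}
\label{eq:source}
x\notin C_n(\beta),\quad \alpha\in S_n[\beta],\quad u\in B_n\setminus A_\alpha,\quad t_\alpha(u)=x,\quad s_n(\beta)\subseteq Q(u).
\end{equation}
Only points $u$ of lower level than $x$ are relevant here, so the definition makes sense also for $\alpha=\beta$. If $x$ has a $\beta$-source, choose one, say $(u,\alpha)$, and put $T_\beta(x):=T_\beta(u)\cap A_\alpha$. Otherwise put $T_\beta(x):=B_n\cap A_\beta$.

\medskip\noindent
\textbf{Step 3} If $x\notin A_\beta$, we define $t_\beta(x)$.

We first select a level $\ell\in J_{n'}$ and a set $T\in\mathcal{T}_{n'}(\beta)$ that is large at $\ell$. There are two cases.
\begin{description}
\item[Short move.] If $T_\beta(x)$ is large at some level above that of $x$, let $\ell$ be the least such level. Put $n':=n$ and $T:=T_\beta(x)$.
\item[Jump.] Otherwise, use (\ref{eq:room}) to choose $n'>n$ such that $J_{n'}\cap R(x)\cap W(A_\beta)$ has more than $n$ elements. Let $\ell$ be its least element and put $T:=B_{n'}\cap A_\beta$.
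\end{description}
In both cases define the message
\begin{equation}
\label{eq:message}
y_\beta(x):=\big(x,\ \ A_\beta\cap Q(x),\ \ Q(x)\cup s_{n'}(\beta),\ \ R(x)\cap W(A_\beta)\big)\in Y_{n'},
\end{equation}
and use (\ref{eq:available}) to choose
\begin{equation}
\label{eq:t}
t_\beta(x)\in(T\setminus C_{n'}(\beta))\cap\big(\{\ell\}\times E(c_\beta(\ell),y_\beta(x))\big).
\end{equation}
Then $t_\beta(x)\in A_\beta$ and (H) holds for $\beta$. This completes the recursion.

\medskip
We record two properties of the result. By (\ref{eq:height}) and the choice of the codes,
\begin{equation}
\label{eq:disjoint}
B_n\cap\ran t_\alpha\cap\ran t_\beta=\emptyset\qquad\text{if }\alpha\in S_n(\beta).
\end{equation}
By (\ref{eq:message}), if $t_\beta(x)\in B_n$ then
\begin{equation}
\label{eq:monotone}
Q(t_\beta(x))\supseteq Q(x)\cup s_n(\beta),\qquad R(t_\beta(x))\subseteq R(x)\cap W(A_\beta).
\end{equation}

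\subsection{The group}

\begin{definition}
For $\beta<\kappa^+$ let $\pi_\beta$ be the involution of $X$ that exchanges $x$ and $t_\beta(x)$ for every $x\notin A_\beta$ and fixes all other points. Let $G$ be the group generated by the $\pi_\beta$ and all transpositions of $X$.
\end{definition}

For $F\subseteq\kappa^+$, an \emph{$F$-path} is a sequence of points $x_0,\ldots,x_m$ together with \emph{labels} $\alpha_0,\ldots,\alpha_{m-1}\in F$ such that $x_j\notin A_{\alpha_j}$ and $x_{j+1}=t_{\alpha_j}(x_j)$ for all $j<m$. The central property of the construction is the following.

\begin{proposition}
\label{prop:paths}
For every finite $F\subseteq\kappa^+$ the lengths of the $F$-paths are bounded.
\end{proposition}

Together with our control of collisions, this gives the first of the two statements from which the main theorem follows.

\begin{theorem}
\label{thm:locfin}
The group $G$ is locally finite and transitive.
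\end{theorem}

\begin{theorem}
\label{thm:density}
The mean $\mu$ is $G$-invariant, and every $A_\beta$ has $G$-density $1$.
\end{theorem}

\section{The question of Rosenblatt and Talagrand}
\label{sec:consequences}

Consider the statement
\begin{description}
\item[(UM)] Some locally finite group acts transitively on an infinite set with exactly one invariant mean.
\end{description}
It implies a positive answer to the question of Rosenblatt and Talagrand. By Theorem \ref{thm:main}, (UM) can fail only if $2^\kappa>\kappa^+$ for \emph{every} uncountable strong limit $\kappa$ of countable cofinality. Unlike the continuum hypothesis, the equality $2^\kappa=\kappa^+$ is hard to violate at such cardinals. We use three known results.
\begin{itemize}
\item If $\sigma$ is strongly compact, then $2^\kappa=\kappa^+$ for every singular strong limit $\kappa>\sigma$ (Solovay \cite{Solovay}).
\item If there is no inner model with a measurable cardinal, then $2^\kappa=\kappa^+$ for every singular strong limit $\kappa$ (Dodd and Jensen \cite{DJ}).
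\item If it is consistent that $2^\kappa>\kappa^+$ for some singular strong limit $\kappa$, then it is consistent that there is a measurable cardinal $\sigma$ of Mitchell order $\sigma^{++}$ (Gitik \cite{Gitik}).
\end{itemize}

\begin{corollary}
\label{cor:RT}
The following holds.
\begin{itemize}
\item[1] If there is a strongly compact cardinal, then (UM) is true.
\item[2] If there is no inner model with a measurable cardinal, then (UM) is true, with a set of cardinality $\beth_\omega$.
\item[3] (UM) is true in every set-generic extension of a model of the generalized continuum hypothesis (GCH).
\item[4] If a negative answer to the question of Rosenblatt and Talagrand is consistent with ZFC, then so is the existence of a measurable cardinal $\sigma$ of Mitchell order $\sigma^{++}$.
\end{itemize}
\end{corollary}

\begin{remark}
Add $\aleph_2$ Cohen reals to a model of GCH. By Foreman's theorem \cite{Foreman}, no locally finite group in the extension acts on $\mathbb{N}$ with a unique invariant mean. The proof of part 3 shows that one does act in this way on $\aleph_\omega$.
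\end{remark}

\section{Proofs}
\label{sec:proofs}

We begin with the existence of enough codes.

\begin{proof}[Proof of Proposition \ref{prop:codes}]
In this proof, the letter $g$ always denotes a partial function from $\lambda^+$ to $Y$ with bounded domain. Call $P\subseteq Z$ \emph{rich} if, for all sufficiently large $\eta<\lambda^+$, every $g$ has an extension $g'$ such that
\begin{equation}
\label{eq:rich}
P\cap E((\eta,g'),y)\ne\emptyset\qquad\text{for all }y\in Y.
\end{equation}
Property (\ref{eq:rich}) is preserved when $g'$ is extended further.

\medskip\noindent
\textbf{Step 1} We show that $Z$ is not a union of finitely many sets that are not rich.

Suppose that none of $P_1,\ldots,P_k$ is rich. For each $i$ there are codes $(\eta_i,g_i)$, with $\eta_i$ arbitrarily large, such that for every $g'\supseteq g_i$ the set $P_i$ misses $E((\eta_i,g'),y)$ for some $y$. Choose such codes successively, with $\eta_{i+1}\ge h(\eta_i,g_i)$.

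We now choose $y_k,y_{k-1},\ldots,y_1$, in this order. Once $y_j$ is known for all $j>i$, put
\[
g_i':=g_i\cup\{(\eta_j,y_j):j>i\}.
\]
This is a function, because the $\eta_j$ with $j>i$ are distinct and lie above $\dom g_i$. Choose $y_i$ such that $P_i\cap E((\eta_i,g'_i),y_i)=\emptyset$. The element $z:=\{(\eta_1,y_1),\ldots,(\eta_k,y_k)\}$ of $Z$ lies in $E((\eta_i,g'_i),y_i)$ for every $i$. So it lies in none of the $P_i$.

\medskip\noindent
\textbf{Step 2} We choose the ultrafilter.

By Step 1 there is an ultrafilter $\mathcal{V}$ containing the complement of every set that is not rich. All its members are rich. By (\ref{eq:height}) no $Z^{<\delta}$ is rich, and every subset of $Z$ of cardinality at most $\lambda$ is contained in some $Z^{<\delta}$. This proves part 1.

For part 2 we may write $\mathcal{C}=\{P_i:i<\lambda\}$. Choose one $\eta\ge\delta$ that is sufficiently large for all the $P_i$. Build an increasing chain $(g_i)_{i\le\lambda}$ with $g_0=\emptyset$, taking unions at limits, in which $g_{i+1}$ satisfies (\ref{eq:rich}) for $P_i$. All domains have cardinality at most $\lambda$ and are therefore bounded. The code $(\eta,g_\lambda)$ is as required.
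\end{proof}

For Proposition \ref{prop:paths} we need three lemmas. The first says that a source identifies the previous move, as far as this matters in the current block.

\begin{lemma}
\label{lem:identify}
Let $(u,\alpha)$ be a $\beta$-source of $x\in B_n$, and suppose that $x=t_\gamma(v)$ with $\gamma\in S_n[\beta]$. Then $v=u$ and $A_\gamma\cap B_n=A_\alpha\cap B_n$. Consequently $v\in B_n$ and
\begin{equation}
\label{eq:update}
T_\beta(x)=T_\beta(v)\cap A_\gamma .
\end{equation}
\end{lemma}

\begin{proof}
If $\alpha=\gamma$, the first assertion follows from the injectivity of $t_\alpha$. If $\alpha\neq\gamma$, then neither is equal to $\beta$, by (\ref{eq:disjoint}). So both lie in $S_n(\beta)$. Since $x\notin C_n(\beta)$, the point $x$ is not a collision of $\alpha$ and $\gamma$, and therefore $y_\alpha(u)=y_\gamma(v)$. Comparing the first two entries gives $u=v$ and $A_\alpha\cap Q(u)=A_\gamma\cap Q(u)$. Since $s_n(\beta)\subseteq Q(u)$, we get $A_\alpha\cap B_n=A_\gamma\cap B_n$ from (\ref{eq:separate}).

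Applying this to the source that was chosen in the definition of $T_\beta(x)$ gives (\ref{eq:update}).
\end{proof}

Fix a finite set $F\subseteq\kappa^+$ and write $k:=|F|$. By (\ref{eq:S}) we can choose $n_0\ge(k+1)!$ such that
\begin{equation}
\label{eq:n0}
\alpha\in S_n(\beta)\qquad\text{whenever }\alpha,\beta\in F,\ \alpha<\beta\text{ and }n\ge n_0 .
\end{equation}

\begin{lemma}
\label{lem:block}
Let $n\ge n_0$. An $F$-path that lies in $B_n$ and has at most $i$ distinct labels has at most $(i+1)!$ points.
\end{lemma}

\begin{proof}
We use induction on $i$. A path without labels has one point. So let $i\ge1$, let $x_0,\ldots,x_m$ be such a path with $m\ge1$ and labels $\alpha_0,\ldots,\alpha_{m-1}$, and let $\beta$ be its largest label. All labels lie in $S_n[\beta]$, and all moves are short. Let $x_p$ be the endpoint of the first move with label $\beta$.

We claim that for $p\le j\le m$
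\[
x_j\notin C_n(\beta)\qquad\text{and}\qquad s_n(\beta)\subseteq Q(x_j).
\]
The second statement follows from (\ref{eq:monotone}). For the first, a move with label $\beta$ ends outside $C_n(\beta)$ by (\ref{eq:t}), and by (\ref{eq:closed}) a move with label in $S_n(\beta)$ cannot lead from $B_n\setminus C_n(\beta)$ into $C_n(\beta)$.

It follows that $(x_j,\alpha_j)$ is a $\beta$-source of $x_{j+1}$ for $p\le j<m$. By Lemma \ref{lem:identify},
\[
T_\beta(x_{j+1})=T_\beta(x_j)\cap A_{\alpha_j}\qquad(p\le j<m).
\]
Now let $x_q$ be the endpoint of any move with label $\beta$. That move is short, so $x_q\in T_\beta(x_{q-1})$. Hence
\[
x_q\in A_\beta\cap\bigcap_{p\le j<q}A_{\alpha_j}.
\]
If $q<m$, then $x_q\notin A_{\alpha_q}$, so $\alpha_q$ differs from $\beta$ and from all of $\alpha_p,\ldots,\alpha_{q-1}$. Thus the labels that directly follow an occurrence of $\beta$ are distinct from each other and from $\beta$. There are at most $i-1$ of them, so $\beta$ occurs at most $i$ times.

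Deleting the moves with label $\beta$ cuts the path into at most $i+1$ paths, each with at most $i-1$ distinct labels. Each of these has at most $i!$ points.
\end{proof}

\begin{lemma}
\label{lem:jumps}
An $F$-path that starts in a block with index at least $n_0$ contains at most $k$ jumps.
\end{lemma}

\begin{proof}
Consider two consecutive jumps of the path. Shift the indices so that the first goes from $x_{-1}$ to $x_0\in B_n$ and has label $\alpha_{-1}$. It is followed by $m\ge0$ short moves through $x_0,\ldots,x_m$ with labels $\alpha_0,\ldots,\alpha_{m-1}$, and the second jump leaves $x_m$ with label $\alpha_m$. We show that one of $\alpha_0,\ldots,\alpha_m$ does not occur on the part of the path that ends at $x_0$. The number of distinct labels used so far then increases from each jump to the next, which proves the lemma.

\medskip\noindent
\textbf{Step 1} We show that for every $\beta\in F$ and $0\le j\le m$
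\begin{equation}
\label{eq:lower}
T_\beta(x_j)\supseteq B_n\cap A_\beta\cap\bigcap_{0\le i<j}A_{\alpha_i}.
\end{equation}

We use induction on $j$. If $x_j$ has no $\beta$-source, then (\ref{eq:lower}) holds by definition. Suppose that $(u,\alpha)$ is a $\beta$-source of $x_j$, and write $\gamma:=\alpha_{j-1}$. Then $x_j\in B_n\cap\ran t_\alpha\cap\ran t_\gamma$. If $\gamma>\beta$, then (\ref{eq:n0}) and (\ref{eq:S}) give $\alpha\in S_n[\beta]\subseteq S_n(\gamma)$, contradicting (\ref{eq:disjoint}). So $\gamma\le\beta$, and hence $\gamma\in S_n[\beta]$. Lemma \ref{lem:identify} now shows that $x_{j-1}\in B_n$, so that $j\ge1$, and that $T_\beta(x_j)=T_\beta(x_{j-1})\cap A_{\alpha_{j-1}}$. The induction hypothesis gives (\ref{eq:lower}).

\medskip\noindent
\textbf{Step 2} We show that the second jump requires a new label.

Suppose that each of $\alpha_0,\ldots,\alpha_m$ occurs on the part of the path that ends at $x_0$. Put
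\[
D:=J_n\cap R(x_{-1})\cap W(A_{\alpha_{-1}}).
\]
By (\ref{eq:monotone}), $D\subseteq W(A_{\alpha_j})$ for $0\le j\le m$. So (\ref{eq:lower}) implies that each target $T_{\alpha_j}(x_j)$ with $0\le j\le m$ is large at every level in $D$.

By the definition of a jump, $x_0$ has level $\min D$, and $|D|>n_0$. By Lemma \ref{lem:block} we have $m+1\le(k+1)!\le n_0$. So we can list the first $m+2$ elements of $D$ as $w_0<\cdots<w_{m+1}$.

If $0\le j\le m$ and $x_j$ has level at most $w_j$, then $T_{\alpha_j}(x_j)$ is large at the higher level $w_{j+1}$. So the move from $x_j$ is short and ends at a level at most $w_{j+1}$. By induction, the move from $x_m$ is short. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:paths}]
Levels increase strictly along an $F$-path. So at most $1+2+\cdots+(n_0-1)$ of its points lie in blocks with index below $n_0$, and these come first. By Lemma \ref{lem:jumps}, the rest of the path visits at most $k+1$ blocks. By Lemma \ref{lem:block}, it has at most $(k+1)!$ points in each of them.
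\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:locfin}]
The group $G$ is transitive because it contains all transpositions. Let $H$ be generated by finitely many transpositions and the $\pi_\alpha$ with $\alpha$ in a finite set $F$. It suffices to prove that $H$ is finite. Let $k$ and $n_0$ be as above.

\medskip\noindent
\textbf{Step 1} We bound the sizes of the orbits of $H$.

Consider the directed graph on $X$ with an edge from $x$ to $t_\alpha(x)$ for all $\alpha\in F$ and $x\notin A_\alpha$. At most $k$ edges enter any point, and at most $k$ leave it. A point with two distinct predecessors is a collision of two distinct members of $F$. By (\ref{eq:disjoint}) and (\ref{eq:n0}), it lies in a block with index below $n_0$. These blocks have finitely many levels in total, so by (\ref{eq:collision}) there are only finitely many such points. Delete the finitely many edges that enter them.

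In the remaining graph every point has at most one predecessor, and this predecessor has lower level. Following predecessors from any point therefore leads to a unique point without a predecessor, its root. The two ends of an edge have the same root. So each connected component consists of points that are reached from one root by $F$-paths. If $L$ bounds the lengths of these paths, as in Proposition \ref{prop:paths}, then each component has at most $1+k+\cdots+k^L$ points.

Now restore the deleted edges, and add an edge for each generating transposition. This merges only finitely many components, and the resulting components are the orbits of $H$. So there is an $M\in\mathbb{N}$ such that every orbit has at most $M$ points.

\medskip\noindent
\textbf{Step 2} We conclude that $H$ is finite.

After numbering the points of each orbit, the action on that orbit becomes a homomorphism $H\to\Sym(M)$. The kernels of these homomorphisms have trivial intersection. Since $H$ is finitely generated, there are only finitely many homomorphisms $H\to\Sym(M)$. Hence $H$ embeds in a finite power of $\Sym(M)$.
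\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
The involution $\pi_\beta$ fixes every point of $A_{\beta+1}$, and $\mu(A_{\beta+1})=1$. A transposition also fixes all points outside a $\mu$-null set. So all generators of $G$ preserve $\mu$.

By (\ref{eq:successor}), the set $X\setminus A_{\beta+1}$ is the disjoint union of $X\setminus A_\beta$ and $\pi_\beta(X\setminus A_\beta)$. Every finite $\pi_\beta$-invariant set $O$ therefore satisfies $|O\setminus A_{\beta+1}|=2|O\setminus A_\beta|$. For $j\in\mathbb{N}$ let $H$ be the group generated by $\pi_\beta,\pi_{\beta+1},\ldots,\pi_{\beta+j-1}$, which is finite by Theorem \ref{thm:locfin}. Then for every $x\in X$
\[
\frac{|Hx\setminus A_\beta|}{|Hx|}=2^{-j}\,\frac{|Hx\setminus A_{\beta+j}|}{|Hx|}\le 2^{-j}.
\]
So $A_\beta$ has $G$-density $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The mean $\mu$ does not depend on $\mathcal{A}$. Each member of the given collection $\mathcal{A}$ is some $A_\beta$ or the complement of some $A_\beta$, so part 1 follows from Theorems \ref{thm:locfin} and \ref{thm:density}. If $2^\kappa=\kappa^+$, apply part 1 with $\mathcal{A}=\mathcal{P}(X)$. By Remark \ref{rem:density}, every $G$-invariant mean equals $\mu$.
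\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:RT}]
Parts 1, 2 and 4 follow from Theorem \ref{thm:main} and the results of Solovay, of Dodd and Jensen, and of Gitik, respectively.

For part 3, let $\mathbb{P}$ be a forcing notion in a model of GCH, and let $\kappa>|\mathbb{P}|$ be an uncountable cardinal of countable cofinality. Forcing with $\mathbb{P}$ preserves all cardinals above $|\mathbb{P}|$. For infinite $\lambda\ge|\mathbb{P}|$, every subset of $\lambda$ in the extension has a name given by a subset of $\lambda\times\mathbb{P}$ in the ground model, and there are only $\lambda^+$ of these. So in the extension $\kappa$ is a strong limit of countable cofinality and $2^\kappa=\kappa^+$. Theorem \ref{thm:main} applies there.
\end{proof}

\section{Discussion}
\label{sec:discussion}

\subsection{The remaining hypothesis}

We have not proved (UM) in ZFC alone. Foreman and Woodin \cite{FW} showed that, relative to large cardinals, it is consistent that $2^\lambda>\lambda^+$ for every infinite $\lambda$. In such a model part 2 of Theorem \ref{thm:main} does not apply.

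The assumption $2^\kappa=\kappa^+$ is used only to list all subsets of $X$ in such a way that each has at most $\kappa$ predecessors. This is what makes (\ref{eq:n0}) possible: of any two generators, the later one takes the earlier one into account in all but finitely many blocks. For $\kappa^{++}$ generators this cannot be arranged with sets $S_n(\beta)$ of size below $\kappa$. We do not know whether the failure of (UM) is consistent relative to large cardinals.

\subsection{Size of $G$}

The group in part 2 of Theorem \ref{thm:main} has $\kappa^+$ elements, and no locally finite group of smaller cardinality would do (compare \cite{RT}). Indeed, a group of cardinality at most $\kappa$ has at most $\kappa$ finite subgroups. We can recursively choose two orbits $O_H$ and $O'_H$ of each finite subgroup $H$, so that all chosen orbits are pairwise disjoint. Limit points of the uniform distributions on the $O_H$ and on the $O'_H$, as $H$ increases, are then invariant means that give $\bigcup_HO_H$ probability $1$ and $0$, respectively.

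\subsection{Values of the mean}

Our mean takes only the values $0$ and $1$. Other finite ranges are easy to obtain. If $G$ has the unique invariant mean $\mu$, then $G\times\Sym(r)$ has a unique invariant mean on $X\times\{1,\ldots,r\}$, namely the product of $\mu$ and the uniform distribution. The weakly thinnable measures of Kerkvliet and Meester, in contrast, take all values in $[0,1]$. This suggests two questions, both under the hypothesis of part 2 of Theorem \ref{thm:main}.
\begin{itemize}
\item Can the unique invariant mean of a locally finite group on $\kappa$ take all values in $[0,1]$?
\item Can it be chosen so that some $\mathbb{N}$-valued random variable has a weakly thinnable distribution?
\end{itemize}

\end{document}
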